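\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\vep}{\varepsilon}
\newcommand{\bo}{\boldsymbol 0}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\balpha}{\boldsymbol \alpha}
\newcommand{\bbeta}{\boldsymbol \beta}
\newcommand{\boeta}{\boldsymbol \eta}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

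\title[Exterior products of $S$-units]{Sharp bounds for exterior products of $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R27, 11G50, 11H06, 15A75}
\keywords{Weil height, exterior product, regulator, successive minima}

\begin{abstract}
We determine the best constant in the inequality of Akhtari and Vaaler that bounds an exterior product of $q$ independent $S$-units by the product of their heights. The constant is optimal for every number field, every set $S$, and every $q$. It comes from a more general inequality, a block form of Schinzel's determinant inequality, in which the units are replaced by subgroups of arbitrary ranks. We also reduce the factor $q!$ in the converse inequality to $(0.7133)^q q!$ for large $q$, and show that it cannot be reduced below $2^{-q}q^{-1/2}q!$. This answers a question of Akhtari and Vaaler in the negative.
\end{abstract}

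\maketitle

\section{Introduction}

Fix an algebraic number field $k$ and a finite set $S$ of places of $k$ that includes the archimedean ones, with $|S| = r+1 \ge 2$. Akhtari and Vaaler \cite{AV} bounded the exterior product of independent $S$-units by the product of their heights, and they proved a converse in which a factorial is lost. Here we find the best constant in the first inequality and extend that inequality from units to subgroups. We also improve the converse by an exponential factor and show that no more than an exponential factor can be gained.

We follow the notation of \cite{AV}. For a place $v$, let $d_v = [k_v : \Q_v]$ and let $\|\ \|_v$ be the absolute value at $v$ that restricts to one of the usual absolute values on $\Q$. To an $S$-unit $\alpha$ we attach the vector
\begin{equation*}
\balpha = \bigl(d_v \log \|\alpha\|_v\bigr)_{v \in S} \in \R^{r+1}.
\end{equation*}
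By the $S$-unit theorem these vectors form a lattice $\Gamma_S(k)$ in the hyperplane $\D_r$ of vectors with coordinate sum zero. If $h$ is the absolute logarithmic Weil height, then $\|\balpha\|_1 = 2[k:\Q]h(\alpha)$.

The $l^1$-norm of an element of the exterior algebra is the sum of the absolute values of its coordinates in the standard basis. For a subgroup $\fA \subseteq \Gamma_S(k)$ with basis $\balpha_1, \dots, \balpha_q$ we put
\begin{equation}\label{defH}
H(\fA) = \|\balpha_1 \wedge \cdots \wedge \balpha_q\|_1,
\end{equation}
a number which is the same for all bases. The quotient $H(\fA)/(q+1)$ interpolates between the height and the $S$-regulator:
\begin{equation}\label{ends}
\frac{H(\fA)}{q+1} =
\begin{cases} [k:\Q]h(\alpha_1) & \text{if $q = 1$,}\\
\Reg_S(k)\,[\Gamma_S(k) : \fA] & \text{if $q = r$.}\end{cases}
\end{equation}
We call $\fA$ {\it primitive} if $\Gamma_S(k)/\fA$ is torsion free.

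The main result of \cite{AV} is the inequality
\begin{equation}\label{old1}
\|\balpha_1 \wedge \cdots \wedge \balpha_q\|_1 \le 2^{-q} C(q,r) \prod_{j=1}^q \|\balpha_j\|_1,
\end{equation}
where
\begin{equation*}
C(q,r) = \min\bigg\{2^q, \biggl(\frac{r+1}{r+1-q}\biggr)^{r+1-q}\bigg\}.
\end{equation*}
The case $q = r$ had been deduced in \cite{AV16} from a determinant inequality of Schinzel \cite{Sch78}. To state our result, let $1 \le p \le q \le r$, write $m = r+1-q$, and define
\begin{equation}\label{defM}
M(p,q,r) = \max\big\{n_1 n_2 \cdots n_m : n_1 + \cdots + n_m = r+1,\ n_1 \ge p+1\big\},
\end{equation}
where $n_1, \dots, n_m$ run over positive integers.

\begin{theorem}\label{thm1}
Let $\fA \subseteq \Gamma_S(k)$ have rank $q$, and suppose that $\fA$ is the direct sum of subgroups $\fA_1, \dots, \fA_s$ with positive ranks $q_1, \dots, q_s$. If $p$ is the largest of these ranks, then
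\begin{equation}\label{main}
H(\fA) \le M(p,q,r) \prod_{i=1}^s \frac{H(\fA_i)}{q_i+1}.
\end{equation}
Suppose that at most one of the ranks $q_i$ exceeds $1$, or that $q = r$. Then for every $k$ and $S$ the constant $M(p,q,r)$ is the smallest possible for subgroups of the given ranks. If $q < r$, this remains true when $\fA$ is required to be primitive.
\end{theorem}

When all the ranks are $1$ we obtain the optimal form of (\ref{old1}).

\begin{corollary}\label{cor1}
Let $1 \le q \le r$ and $m = r+1-q$, and write $r+1 = am+b$ with integers $a$ and $0 \le b < m$. Then all linearly independent points $\balpha_1, \dots, \balpha_q$ in $\Gamma_S(k)$ satisfy
\begin{equation}\label{best}
\|\balpha_1 \wedge \cdots \wedge \balpha_q\|_1 \le 2^{-q} a^{m-b}(a+1)^b \prod_{j=1}^q \|\balpha_j\|_1.
\end{equation}
There is no choice of $k$, $S$ and $q$ for which the constant can be lowered.
\end{corollary}

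The constant in (\ref{best}) is strictly smaller than that in (\ref{old1}) exactly when $2q > r+1$ and $m$ does not divide $r+1$. The saving can be exponential in the rank. For example, if $q = 3t$ and $r+1 = 5t$, then $C(q,r) = (25/4)^t$ is replaced by $6^t$.

At the other extreme we have $M(p,r,r) = r+1$, and (\ref{ends}) gives a sharp bound for the regulator.

\begin{corollary}\label{cor2}
If $\fA = \fA_1 \oplus \cdots \oplus \fA_s$ has finite index in $\Gamma_S(k)$, and $\fA_i$ has positive rank $q_i$, then
\begin{equation*}
\Reg_S(k)\,[\Gamma_S(k) : \fA] \le \prod_{i=1}^s \frac{H(\fA_i)}{q_i+1}.
\end{equation*}
\end{corollary}

For subgroups of rank $1$ this is \cite[Theorem 1.1]{AV16}. In general it improves the bound coming from the trivial estimate $H(\fA) \le \prod H(\fA_i)$ by the factor $(r+1)^{-1}\prod (q_i+1)$.

The upper bound in Corollary \ref{cor1} can also be reached by refining the last step of the argument in \cite{AV}, where the arithmetic-geometric mean inequality is applied to integers. Subgroups of higher rank require a different idea. They cannot be treated by choosing generators, since Theorem \ref{thm3} below shows that this may cost a factorial. Instead we decompose the exterior product attached to a subgroup as a whole (Theorem \ref{thmdec}).

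We turn to the converse. It is shown in \cite[Theorem 1.2]{AV} that a subgroup $\fA$ of rank $q$ contains independent points $\bbeta_1, \dots, \bbeta_q$, generating a subgroup $\fB$, with
\begin{equation}\label{old2}
\prod_{j=1}^q \|\bbeta_j\|_1 \le q!\, H(\fA) \quad\text{and}\quad [\fA : \fB] \le q!.
\end{equation}
A related inequality appears in \cite{V14}. For $q = r$, the first constant is improved in \cite[Theorem 1.2]{AV16} to one that is asymptotic to $(\pi/r)^{1/2}\, r!$. For large rank, the next result improves all of the bounds just quoted from \cite{AV} and \cite{AV16}.

\begin{theorem}\label{thm2}
For each real number
\begin{equation*}
\rho > \frac{e^{3/2}}{2\pi} = 0.71328\dots
\end{equation*}
there is a constant $c$, depending only on $\rho$, with the following property. Every subgroup $\fA \subseteq \Gamma_S(k)$ of positive rank $q$ contains linearly independent points $\bbeta_1, \dots, \bbeta_q$, generating a subgroup $\fB$, such that
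\begin{equation}\label{new2}
\prod_{j=1}^q \|\bbeta_j\|_1 \le c\, \rho^q\, q!\, H(\fA) \quad\text{and}\quad [\fA : \fB] \le c^q \sqrt{q!}.
\end{equation}
\end{theorem}

Akhtari and Vaaler asked whether the first factor $q!$ in (\ref{old2}) can be replaced by $b_0 b_1^q$ with absolute constants $b_0$ and $b_1$. The answer is no.

\begin{theorem}\label{thm3}
For every $k$ and $S$, and every $1 \le q \le r$, there is a subgroup $\fA \subseteq \Gamma_S(k)$ of rank $q$ such that all nonzero points $\bbeta_1, \dots, \bbeta_q$ in $\fA$ satisfy
\begin{equation}\label{low}
\prod_{j=1}^q \|\bbeta_j\|_1 \ge 2^{-q} q^{-1/2}\, q!\, H(\fA).
\end{equation}
If $q < r$, then $\fA$ can be chosen to be primitive.
\end{theorem}

So the best constant in the converse inequality is $\theta_q^q\, q!$, where every limit point of $\theta_q$ lies between $1/2$ and $0.7133$. We do not determine this rate. Nor do we determine the best constant in (\ref{main}) for every list of ranks when $q < r$ and two or more of the ranks exceed $1$. Section 5 gives a sufficient condition for optimality in that case.

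\section{The factorial and a conjecture of F. Rodriguez Villegas}

Let $S_\infty$ be the set of archimedean places of $k$. For subgroups, the conjecture of Rodriguez Villegas (see \cite{AD} and \cite{CFS}) asserts that
\begin{equation*}
H(\fA) \ge c_0 c_1^q
\end{equation*}
whenever $\fA \subseteq \Gamma_{S_\infty}(k)$ has rank $q \ge 1$, where $c_0 > 0$ and $c_1 > 1$ are absolute constants. In \cite[Section 2]{AV} this is compared with a second conjecture, in which $H(\fA)$ is replaced by the product of the norms of $q$ independent points. The first implies the second by (\ref{old1}). The question about $q!$ was raised with a view to the reverse implication.

Theorem \ref{thm3} applies with $S = S_\infty$, so the factorial cannot be removed for ordinary units. However, the subgroups it produces may have very large $H(\fA)$, and such subgroups have no bearing on the conjecture. Known results show that the factorial is also needed for full unit groups whose regulator is at most exponential in the rank.

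\begin{theorem}\label{thmtower}
There are absolute constants $c_2, c_3 > 0$, and totally real fields $k$ of arbitrarily large degree $r+1$, such that $\Gamma = \Gamma_{S_\infty}(k)$ satisfies $H(\Gamma) \le c_2^r$ and
\begin{equation*}
\prod_{j=1}^r \|\bbeta_j\|_1 \ge c_3^r\, r!\, H(\Gamma)
\end{equation*}
for all nonzero points $\bbeta_1, \dots, \bbeta_r$ in $\Gamma$.
\end{theorem}

\begin{proof}
By the theorem of Golod and Shafarevich (see \cite{Roq}), some real quadratic field has an infinite Hilbert class field tower. The fields $k$ in this tower are totally real, and their discriminants satisfy $\Delta_k = C^{r+1}$ for a fixed $C$. Louboutin \cite{Lou} proved that the residue at $1$ of the Dedekind zeta function of a field of degree $r+1 \ge 2$ is at most $\bigl(e \log |\Delta_k|/(2r)\bigr)^r$. In our case this is at most $(e \log C)^r$. The class number formula gives $\Reg(k) \le (e \log C)^r C^{(r+1)/2}$, and so $H(\Gamma) = (r+1)\Reg(k) \le c_2^r$.

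Schinzel \cite{Sch73} proved that $2h(\beta) \ge c_4 = \log\bigl((1+\sqrt5)/2\bigr)$ for every totally real unit $\beta \ne \pm 1$. Hence $\prod \|\bbeta_j\|_1 \ge c_4^r (r+1)^r \ge c_4^r\, r!$, and we may take $c_3 = c_4/c_2$.
\end{proof}

These examples rule out the proposed route between the two conjectures. They do not contradict either conjecture.

\section{A block form of Schinzel's inequality, I}

In this section and the next, $\be_1, \dots, \be_N$ is the standard basis of $\R^N$, and $\D \subseteq \R^N$ is the hyperplane of vectors with coordinate sum zero. An element of $\ext^L \D$ is {\it pure} if it is a real multiple of an exterior product of $L$ vectors in $\D$. Our goal is the following inequality.

\begin{theorem}\label{thmblock}
Let $L_1, \dots, L_s$ be positive integers with sum $L < N$. Let $\omega_i$ belong to $\ext^{L_i} \D$ for each $i$, and assume that $\omega_2, \dots, \omega_s$ are pure. Then
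\begin{equation*}
\|\omega_1 \wedge \cdots \wedge \omega_s\|_1 \le M(L_1, L, N-1) \prod_{i=1}^s \frac{\|\omega_i\|_1}{L_i+1}.
\end{equation*}
\end{theorem}

In this section we treat the case where $\omega_2, \dots, \omega_s$ are products of vectors $\be_a - \be_b$. The general case is reduced to this one in section 4.

For $I \subseteq \{1, \dots, N\}$, let $\be_I$ be the exterior product of the $\be_v$ with $v \in I$, taken in increasing order. Let $\iota_v$ be the antiderivation of the exterior algebra with $\iota_v \be_v = 1$ and $\iota_v \be_w = 0$ for $w \ne v$, and put $\partial = \iota_1 + \cdots + \iota_N$. Then $\partial$ vanishes on $\D$, and therefore on every $\ext^L \D$. If $a \in A$, we have
\begin{equation}\label{star}
\partial \be_A = \pm \bigwedge_{v \in A \setminus \{a\}} (\be_v - \be_a), \qquad \be_a \wedge \partial \be_A = \be_A, \qquad \|\partial \be_A\|_1 = |A|.
\end{equation}
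The first two identities follow on applying $\partial$ to $\be_A = \pm \be_a \wedge \bigwedge (\be_v - \be_a)$ and to $\be_a \wedge \be_A = 0$.

By a {\it forest} of degree $t$ we mean a nonzero exterior product of $t$ vectors of the form $\be_a - \be_b$. The only forest of degree $0$ is $1$. The next lemma restates the combinatorial analysis in \cite[Section 4]{AV}.

\begin{lemma}\label{lemforest}
If $F$ is a forest of degree $t$, there is a partition of $\{1, \dots, N\}$ into $n = N-t$ nonempty sets $A_1, \dots, A_n$ such that
\begin{equation*}
F = \pm \partial \be_{A_1} \wedge \cdots \wedge \partial \be_{A_n}.
\end{equation*}
\end{lemma}

\begin{proof}
Form the graph on $\{1, \dots, N\}$ with an edge $\{a,b\}$ for each factor $\be_a - \be_b$. The factors are linearly independent, so the graph has no cycles and has $N-t$ components. The $|A|-1$ factors belonging to a component $A$ are a basis for the group of integer vectors in $\D$ supported on $A$. So are the vectors $\be_v - \be_a$ in (\ref{star}). The exterior products of two bases agree up to sign.
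\end{proof}

Among the elements annihilated by $\partial$, those of the form $\partial \be_A$ are the most concentrated, in the following sense.

\begin{lemma}\label{lemweight}
Let $1 \le p < n$, and let $z = \sum z_I \be_I$ in $\ext^p \R^n$ satisfy $\partial z = 0$. If $0 < w_1 \le w_2 \le \cdots \le w_n$, then
\begin{equation}\label{weight}
\sum_{|I| = p} |z_I| \prod_{i \notin I} w_i \le \frac{\|z\|_1}{p+1}\, (w_1 + \cdots + w_{p+1})\, w_{p+2} \cdots w_n.
\end{equation}
\end{lemma}

\begin{proof}
For $1 \le j \le p+2$, let $Z_j$ be the sum of $|z_I|$ over the sets $I$ containing $\{1, \dots, j-1\}$. Thus $Z_1 = \|z\|_1$ and $Z_{p+2} = 0$. The difference $Z_j - Z_{j+1}$ is the sum of $|z_I|$ over the sets whose least missing index is $j$.

Let $1 \le j \le p$ and $I \supseteq \{1, \dots, j\}$. The coefficient of $\be_{I \setminus \{j\}}$ in $\partial z$ is zero, so
\begin{equation*}
|z_I| \le \sum_{v \notin I} \bigl|z_{(I \setminus \{j\}) \cup \{v\}}\bigr|.
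\end{equation*}
Every set $I'$ on the right has least missing index $j$. It arises from at most $p+1-j$ pairs $(I,v)$, because $v$ lies in $I' \setminus \{1, \dots, j-1\}$. Summing over $I$ gives $Z_{j+1} \le (p+1-j)(Z_j - Z_{j+1})$. By induction,
\begin{equation}\label{tail}
Z_j \le \frac{p+2-j}{p+1}\, \|z\|_1 \quad\text{for $1 \le j \le p+1$.}
\end{equation}

Put $W = w_{p+2} \cdots w_n$ and $w_0 = 0$. If $j$ is the least index missing from $I$, then $\prod_{i \notin I} w_i \le w_j W$. So the left side of (\ref{weight}) is at most
\begin{equation*}
W \sum_{j=1}^{p+1} w_j (Z_j - Z_{j+1}) = W \sum_{j=1}^{p+1} (w_j - w_{j-1}) Z_j.
\end{equation*}
Now apply (\ref{tail}) and the identity $\sum_j (w_j - w_{j-1})(p+2-j) = w_1 + \cdots + w_{p+1}$.
\end{proof}

\begin{lemma}\label{lemone}
Let $p \ge 1$, let $\omega$ belong to $\ext^p \D$, and let $F$ be a forest of degree $t$, where $p+t < N$. Then
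\begin{equation*}
\|\omega \wedge F\|_1 \le M(p, p+t, N-1)\, \frac{\|\omega\|_1}{p+1}.
\end{equation*}
\end{lemma}

\begin{proof}
Take the partition from Lemma \ref{lemforest}, numbered so that the integers $w_j = |A_j|$ are nondecreasing, and choose $a_j \in A_j$. Let $\tau : \R^N \to \R^n$ be the linear map sending $\be_v$ to $\be_j$ for $v \in A_j$, and let $z$ be the image of $\omega$ under the induced map on exterior powers. As $\tau$ preserves coordinate sums, $\partial z = 0$. As each $\be_I$ is sent to zero or to a basis element up to sign, $\|z\|_1 \le \|\omega\|_1$.

By (\ref{star}) we have $(\be_v - \be_{a_j}) \wedge F = 0$ for $v \in A_j$. Therefore
\begin{equation*}
\omega \wedge F = \sum_{|I| = p} z_I \Bigl(\bigwedge_{j \in I} \be_{a_j}\Bigr) \wedge F
= \sum_{|I| = p} \pm z_I \Bigl(\bigwedge_{j \in I} \be_{A_j}\Bigr) \wedge \Bigl(\bigwedge_{j \notin I} \partial \be_{A_j}\Bigr).
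\end{equation*}
The term indexed by $I$ has norm $|z_I| \prod_{j \notin I} w_j$, so $\|\omega \wedge F\|_1$ is bounded by the right side of (\ref{weight}). The numbers
\begin{equation*}
w_1 + \cdots + w_{p+1},\quad w_{p+2},\quad \dots,\quad w_n
\end{equation*}
are $N-p-t$ positive integers with sum $N$, and the first is at least $p+1$. By (\ref{defM}) their product is at most $M(p, p+t, N-1)$.
\end{proof}

\section{A block form of Schinzel's inequality, II}

The forests of degree $L$ span $\ext^L \D$. We can therefore define a norm on this space by
\begin{equation*}
\nu(\omega) = \min\Big\{\sum_F |c_F| : \omega = \sum_F c_F F\Big\},
\end{equation*}
where $F$ runs over the forests of degree $L$. A product of two forests is either zero or a forest, and hence
\begin{equation}\label{submult}
\nu(\omega \wedge \omega') \le \nu(\omega)\, \nu(\omega').
\end{equation}

The description of extreme points in \cite[Lemma 3.1]{AV} shows that $\nu(\bx) = \frac12 \|\bx\|_1$ for $\bx$ in $\D$. The following theorem extends this bound to all degrees.

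\begin{theorem}\label{thmdec}
If $\omega$ in $\ext^L \D$ is pure, then
\begin{equation*}
\nu(\omega) \le \frac{\|\omega\|_1}{L+1}.
\end{equation*}
\end{theorem}

\begin{proof}
We use induction on $L$, the case $L = 0$ being trivial. Let $L \ge 1$ and $\omega \ne 0$, and let $V \subseteq \D$ be the $L$-dimensional subspace spanned by the factors of $\omega$. Each contraction $\omega_v = \iota_v \omega$ lies in $\ext^{L-1} V$. This space has dimension $L$, and all of its elements are pure. So the inductive hypothesis gives
\begin{equation}\label{hyp}
\nu(\omega_v) \le L^{-1} \|\omega_v\|_1.
\end{equation}
We also have
\begin{equation}\label{euler}
\sum_{v=1}^N \omega_v = 0, \qquad \sum_{v=1}^N \be_v \wedge \omega_v = L\omega, \qquad \sum_{v=1}^N \|\omega_v\|_1 = L \|\omega\|_1.
\end{equation}
The first identity says that $\partial \omega = 0$. The other two hold because each $\be_I$ has $L$ factors.

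Consider the pointed polyhedral cone
\begin{equation*}
\mathcal C = \Big\{\lambda \in [0,\infty)^N : \sum_v \lambda_v \omega_v = 0\Big\}.
\end{equation*}
A point $\lambda$ on an extreme ray of $\mathcal C$ has at most $L+1$ nonzero coordinates. Otherwise the linear relations among the $\omega_v$ with $\lambda_v > 0$ would form a space of dimension at least two, and we would have $\lambda \pm \lambda' \in \mathcal C$ for some $\lambda'$ not proportional to $\lambda$. By (\ref{euler}) the vector $(1, \dots, 1)$ belongs to $\mathcal C$. So we can write
\begin{equation}\label{cara}
(1, \dots, 1) = \lambda^{(1)} + \cdots + \lambda^{(J)},
\end{equation}
where each summand lies in $\mathcal C$ and has at most $L+1$ nonzero coordinates.

Let $\lambda$ be one of the summands, and choose an index $b$ for which $\lambda_b \|\omega_b\|_1$ is largest. Then
\begin{equation*}
\sum_{v \ne b} \lambda_v \|\omega_v\|_1 \le \frac{L}{L+1} \sum_v \lambda_v \|\omega_v\|_1.
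\end{equation*}
Since $\sum_v \lambda_v \omega_v = 0$, we have
\begin{equation*}
\sum_v \lambda_v\, \be_v \wedge \omega_v = \sum_{v \ne b} \lambda_v\, (\be_v - \be_b) \wedge \omega_v.
\end{equation*}
This element lies in $\ext^L \D$, and (\ref{submult}) and (\ref{hyp}) give
\begin{equation*}
\nu\Bigl(\sum_v \lambda_v\, \be_v \wedge \omega_v\Bigr) \le \frac1L \sum_{v \ne b} \lambda_v \|\omega_v\|_1 \le \frac{1}{L+1} \sum_v \lambda_v \|\omega_v\|_1.
\end{equation*}
We add these inequalities over the summands in (\ref{cara}) and use (\ref{euler}). The result is $L\nu(\omega) \le L\|\omega\|_1/(L+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmblock}]
By Theorem \ref{thmdec} and (\ref{submult}) we can write
\begin{equation*}
\omega_2 \wedge \cdots \wedge \omega_s = \sum_F c_F F, \quad\text{where}\quad \sum_F |c_F| \le \prod_{i=2}^s \frac{\|\omega_i\|_1}{L_i+1}
\end{equation*}
and each $F$ is a forest of degree $L-L_1$. The theorem follows on applying Lemma \ref{lemone} to each product $\omega_1 \wedge F$.
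\end{proof}

\section{Proof of Theorem \ref{thm1}}

Number the subgroups so that $q_1 = p$, and let $\omega_i$ be the exterior product of a basis of $\fA_i$. These bases together form a basis of $\fA$. So (\ref{main}) is Theorem \ref{thmblock} with $N = r+1$ and $L_i = q_i$.

To prove optimality we pass from real vectors to $S$-units. The device used for primitivity is similar to one in \cite{SVC}.

\begin{lemma}\label{lemapprox}
Let $\bx_1, \dots, \bx_q$ be linearly independent vectors in $\D_r$, and let $\vep > 0$. There exist $t > 0$ and linearly independent points $\balpha_1, \dots, \balpha_q$ in $\Gamma_S(k)$ such that $\|t^{-1}\balpha_j - \bx_j\|_1 < \vep$ for each $j$. If $q < r$, these points can be chosen to generate a primitive subgroup.
\end{lemma}

\begin{proof}
The rational span of $\Gamma_S(k)$ is dense in $\D_r$. After a small perturbation and a common rescaling, we may therefore assume that each $\bx_j$ lies in $\Gamma_S(k)$. If $q = r$ there is nothing more to do. If $q < r$, choose a basis $\boeta_1, \dots, \boeta_r$ of $\Gamma_S(k)$ such that $\bx_j \in \Z\boeta_1 + \cdots + \Z\boeta_j$ for each $j$ (see \cite[Chapter I]{Cas}). For a large integer $t$ put $\balpha_j = t\bx_j + \boeta_{j+1}$. Then
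\begin{equation*}
\boeta_1,\ \balpha_1,\ \dots,\ \balpha_q,\ \boeta_{q+2},\ \dots,\ \boeta_r
\end{equation*}
is obtained from the chosen basis by a unitriangular integer matrix, so it is again a basis.
\end{proof}

Suppose that the maximum in (\ref{defM}) is attained at $n_1, \dots, n_m$, and that $\{1, \dots, s\}$ can be divided into classes $B_1, \dots, B_m$, possibly empty, with
\begin{equation}\label{classes}
n_j = 1 + \sum_{i \in B_j} q_i \quad\text{for $j = 1, \dots, m$.}
\end{equation}
We show that the constant in (\ref{main}) is then optimal. Condition (\ref{classes}) holds if $q = r$, for then $m = 1$. It also holds if $q_2 = \cdots = q_s = 1$, because $n_1 \ge q_1+1$ and $\sum (n_j - 1) = q$.

Partition $S$ into sets $A_j$ with $|A_j| = n_j$, and choose $a_j \in A_j$. Distribute the $n_j - 1$ vectors $\be_v - \be_{a_j}$, where $v \in A_j \setminus \{a_j\}$, among the indices $i \in B_j$, giving $q_i$ of them to the index $i$. Let $\omega_i$ be the exterior product of the vectors given to $i$. By (\ref{star}),
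\begin{equation*}
\|\omega_i\|_1 = q_i + 1 \quad\text{and}\quad \|\omega_1 \wedge \cdots \wedge \omega_s\|_1 = n_1 \cdots n_m = M(p,q,r).
\end{equation*}
So these $q$ vectors give equality in Theorem \ref{thmblock}. The ratio of the two sides is continuous near this configuration, and it is unchanged by a common rescaling. By Lemma \ref{lemapprox} it comes arbitrarily close to $1$ for subgroups of $\Gamma_S(k)$, with $\fA$ primitive if $q < r$. This proves Theorem \ref{thm1}.

For Corollary \ref{cor1} take $p = 1$. The condition $n_1 \ge 2$ in (\ref{defM}) is then no restriction, as $r+1 > m$. If $n_i \ge n_j + 2$, replacing these two integers by $n_i - 1$ and $n_j + 1$ increases the product. Hence a maximizing list consists of $b$ copies of $a+1$ and $m-b$ copies of $a$, and $M(1,q,r) = a^{m-b}(a+1)^b$.

\section{Proof of Theorem \ref{thm2}}

In this section we write $n$ for the rank $q$. The Euclidean norm of a vector is $|\by|$, and $\|D\|_2$ is the square root of the sum of the squares of the entries of a matrix $D$. We first choose a Euclidean structure adapted to $\fA$. This choice is due to Lewis \cite{Lew}, and it was used for volume estimates by Ball \cite{Ball}.

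\begin{lemma}\label{lemlewis}
Let $\fA \subseteq \Gamma_S(k)$ have rank $n \ge 1$. There exist a lattice $\Lambda \subseteq \R^n$ and an $(r+1) \times n$ matrix $U$ of rank $n$, with rows $\bu_v^T$, such that $U\Lambda = \fA$, $\det \Lambda \le H(\fA)$, and
\begin{equation}\label{lewis}
\sum_v |D\bu_v| \le \sqrt n\, \|D\|_2
\end{equation}
for every real $n \times n$ matrix $D$.
\end{lemma}

\begin{proof}
Let the columns of $X$ be a basis of $\fA$. Among the matrices $U = XT$ with $\det T = 1$, choose one that minimizes $\sum_v |\bu_v|$. The minimum exists because this sum is a norm as a function of $T$. From now on we ignore zero rows. Replace $T$ by $T\exp(tB)$, where $B$ is symmetric with trace zero, and differentiate at $t = 0$. We get $\sum_v \langle B\bu_v, \bu_v\rangle/|\bu_v| = 0$ for all such $B$. Hence, after multiplying $T$ by a positive scalar,
\begin{equation}\label{iso}
\sum_v \frac{\bu_v \bu_v^T}{|\bu_v|} = I_n.
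\end{equation}
This implies $\sum |\bu_v| = n$ and $\sum |D\bu_v|^2/|\bu_v| = \|D\|_2^2$. So (\ref{lewis}) follows from Cauchy's inequality.

Put $\Lambda = T^{-1}\Z^n$. Then $U\Lambda = \fA$ and $H(\fA) = (\det \Lambda) \sum_I |\det U_I|$, where $U_I$ runs over the $n \times n$ submatrices of $U$. By (\ref{iso}), the Cauchy-Binet formula and Hadamard's inequality,
\begin{equation*}
1 = \sum_I \frac{(\det U_I)^2}{\prod_{v \in I} |\bu_v|} \le \sum_I |\det U_I|.
\end{equation*}
Therefore $\det \Lambda \le H(\fA)$.
\end{proof}

The inequality (\ref{lewis}) gives $\|U\by\|_1 \le \sqrt n\, |\by|$. Minkowski's theorem for the Euclidean ball then yields the constant $(n\gamma_n)^{n/2}$ in place of $n!$, where $\gamma_n$ is Hermite's constant. This is the analogue of the insphere bound in \cite{FFV}, where cross-polytope packings are shown to have density $O(0.8685^n)$.

To do better we construct a probability measure on the lattice. The construction is a version of the Fourier method behind Levenshtein's bound for sphere packings \cite{Lev}, \cite{CE}, with the periodic Gaussian of Banaszczyk \cite{Ban} as input. Related arguments for codes appear in \cite{NS} and \cite{AG}. The feature we need is that the moment bound below holds on every subgroup, which lets us control all the successive minima together.

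\begin{lemma}\label{lemprob}
Let $0 < \vep < 1$, and let $\Lambda \subseteq \R^n$ be a lattice with
\begin{equation}\label{small}
\det \Lambda \le \bigl(8\pi e^{-1-\vep}\bigr)^{n/2}.
\end{equation}
Then there is a probability measure $P$ on $\Lambda$ such that
\begin{equation}\label{atom}
P(\bo) \le 4\bigl((1+\vep)e^{-\vep}\bigr)^{n/2},
\end{equation}
and such that every subgroup $\Lambda' \subseteq \Lambda$ and every $\bu \in \R^n$ satisfy
\begin{equation}\label{moment}
\sum_{\bx \in \Lambda'} P(\bx)\, |\langle \bu, \bx\rangle| \le \sqrt{2/\pi}\; |\bu|\, P(\Lambda').
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda^*$ be the set of $\bz \in \R^n$ with $\langle \bz, \bx\rangle \in 2\pi\Z$ for all $\bx \in \Lambda$. The torus $\T = \R^n/\Lambda^*$ has volume $V = (2\pi)^n/\det \Lambda$, and its characters are the functions $e^{i\langle \bx, \by\rangle}$ with $\bx \in \Lambda$. Put
\begin{equation*}
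\varphi(\by) = (2/\pi)^{n/2} e^{-2|\by|^2}, \qquad g(\by) = \Bigl(\sum_{\bz \in \Lambda^*} \varphi(\by + \bz)\Bigr)^{1/2},
\end{equation*}
and define
\begin{equation*}
P(\bx) = V^{-1} \biggl|\int_\T g(\by) e^{-i\langle \bx, \by\rangle}\, d\by\biggr|^2.
\end{equation*}
As $\int_\T g^2 = \int_{\R^n} \varphi = 1$, Parseval's identity shows that $P$ is a probability measure.

The function $g(\by)^2 e^{2|\by|^2}$ is a sum of exponentials of affine functions, so its logarithm is convex. It follows that
\begin{equation}\label{logconv}
g(\by + \bu/2)\, g(\by - \bu/2) \ge e^{-|\bu|^2/2}\, g(\by)^2.
\end{equation}
Let $G$ be the average of the translates of $g$ by the closed subgroup of $\T$ that annihilates $\Lambda'$. Take square roots in (\ref{logconv}), average over this subgroup, and apply Cauchy's inequality. This shows that (\ref{logconv}) also holds with $G$ in place of $g$. The Fourier coefficients of $G$ agree with those of $g$ on $\Lambda'$ and vanish elsewhere. Integrating the inequality for $G$ over $\T$, we get
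\begin{equation*}
\sum_{\bx \in \Lambda'} P(\bx) \cos\langle \bu, \bx\rangle \ge e^{-|\bu|^2/2} P(\Lambda').
\end{equation*}
Replace $\bu$ by $t\bu$, subtract both sides from $P(\Lambda')$, and integrate against $(2/\pi)t^{-2}dt$. This gives (\ref{moment}), because
\begin{equation*}
\frac2\pi \int_0^\infty \frac{1 - \cos at}{t^2}\, dt = |a| \quad\text{and}\quad \frac2\pi \int_0^\infty \frac{1 - e^{-a^2t^2/2}}{t^2}\, dt = \sqrt{2/\pi}\; |a|.
\end{equation*}

It remains to prove (\ref{atom}). Write $\kappa = \bigl((1+\vep)e^{-\vep}\bigr)^{n/2}$, and let $B$ be the ball $|\by|^2 \le (1+\vep)n/4$. A ball of radius $R$ has volume at most $(2\pi e R^2/n)^{n/2}$, so (\ref{small}) gives $\Vol(B) \le \kappa V$. With $t = 2\vep/(1+\vep)$ we also have
\begin{equation*}
\int_{\R^n \setminus B} \varphi \le e^{-t(1+\vep)n/4} \int_{\R^n} e^{t|\by|^2} \varphi(\by)\, d\by = e^{-\vep n/2}(1 - t/2)^{-n/2} = \kappa.
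\end{equation*}
Split $\T$ into the image of $B$ and its complement. The first part has volume at most $\kappa V$, and the integral of $g^2$ over the second is at most $\kappa$. Cauchy's inequality on each part gives $\int_\T g \le 2(\kappa V)^{1/2}$. Hence $P(\bo) \le 4\kappa$.
\end{proof}

We now prove Theorem \ref{thm2}. Given $\rho$, fix $0 < \vep \le 1/2$ so small that
\begin{equation}\label{choice}
e^{3\vep/2}\, \frac{1+\vep}{1-\vep}\cdot \frac{e^{3/2}}{2\pi} \le \rho.
\end{equation}
Since $(1+\vep)e^{-\vep} < 1$, there is an $n_0$, depending only on $\vep$, such that
\begin{equation}\label{large}
\vep^{\sqrt{n/\vep}} > 4\bigl((1+\vep)e^{-\vep}\bigr)^{n/2} \quad\text{for all $n \ge n_0$.}
\end{equation}
For $n < n_0$ the theorem follows from (\ref{old2}) if $c$ is large enough. So we assume that $n \ge n_0$.

Take $U$ and $\Lambda$ from Lemma \ref{lemlewis}, and define a norm on $\R^n$ by
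\begin{equation*}
\Phi(\by) = \|U\by\|_1 + \vep \sqrt{2n/\pi}\; |\by|.
\end{equation*}
Choose $\by_1, \dots, \by_n$ successively so that $\by_j$ minimizes $\Phi$ among the points of $\Lambda$ outside the span of $\by_1, \dots, \by_{j-1}$. The numbers $\lambda_j = \Phi(\by_j)$ are nondecreasing. The conclusions of Lemma \ref{lemlewis} are preserved by an orthogonal change of coordinates in $\R^n$. We may therefore assume, for every $j$, that $\by_1, \dots, \by_j$ span the same space as $\be_1, \dots, \be_j$.

As in the classical proof of Minkowski's second theorem for ellipsoids, we rescale the coordinates. Let $\mu_j$ be the largest integral power of $e^\vep$ that does not exceed $\lambda_j$. Put
\begin{equation*}
\sigma = \frac{1-\vep}{1+\vep} \cdot \frac{\sqrt{\pi/2}}{n}, \qquad \widetilde\Lambda = \big\{\bx \in \R^n : \sigma(\mu_1 x_1, \dots, \mu_n x_n) \in \Lambda\big\}.
\end{equation*}
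We claim that
\begin{equation}\label{claim}
\det \widetilde\Lambda > \bigl(8\pi e^{-1-\vep}\bigr)^{n/2}.
\end{equation}
Suppose not, and let $P$ be the measure on $\widetilde\Lambda$ given by Lemma \ref{lemprob}.

Let $D$ be a diagonal matrix. Then $\|UD\bx\|_1 = \sum_v |\langle D\bu_v, \bx\rangle|$. If $\bw$ is a standard Gaussian vector, then also $|D\bx| = \sqrt{\pi/2}\; \mathbb E|\langle D\bw, \bx\rangle|$ and $\mathbb E|D\bw| \le \|D\|_2$. So (\ref{lewis}) and (\ref{moment}) show that
\begin{equation}\label{mean}
\sum_{\bx \in \Lambda'} P(\bx)\, \sigma\Phi(D\bx) \le \sigma(1+\vep)\sqrt{2n/\pi}\; \|D\|_2\, P(\Lambda') = (1-\vep) \frac{\|D\|_2}{\sqrt n}\, P(\Lambda')
\end{equation}
for every subgroup $\Lambda' \subseteq \widetilde\Lambda$.

Let $t_1 < \cdots < t_J$ be the distinct values of the $\mu_j$. Put $\Lambda_0 = \{\bo\}$ and
\begin{equation*}
\Lambda_i = \big\{\bx \in \widetilde\Lambda : \text{$x_j = 0$ whenever $\mu_j > t_i$}\big\} \quad\text{for $1 \le i \le J$,}
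\end{equation*}
so that $\Lambda_J = \widetilde\Lambda$. Let $D_i$ be the diagonal matrix whose $j$-th entry is $\mu_j/t_i$ if $\mu_j \le t_i$, and is $0$ otherwise. Write $\delta_i = \|D_i\|_2/\sqrt n$, and note that $\delta_i \le 1$.

If $\bx$ belongs to $\Lambda_i \setminus \Lambda_{i-1}$, its last nonzero coordinate has an index $j$ with $\mu_j = t_i$. Then $t_i \sigma D_i \bx$ is a point of $\Lambda$ outside the span of $\by_1, \dots, \by_{j-1}$. Its norm is at least $\lambda_j \ge t_i$, and so $\sigma\Phi(D_i\bx) \ge 1$. From (\ref{mean}) we get
\begin{equation*}
P(\Lambda_i) - P(\Lambda_{i-1}) \le (1-\vep)\delta_i\, P(\Lambda_i).
\end{equation*}
The weighted arithmetic-geometric mean inequality gives $1 - (1-\vep)\delta_i \ge \vep^{\delta_i}$. Therefore $P(\Lambda_{i-1}) \ge \vep^{\delta_i} P(\Lambda_i)$, and
\begin{equation*}
P(\bo) \ge \vep^{\delta_1 + \cdots + \delta_J}.
\end{equation*}
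Because the $t_i$ are distinct powers of $e^\vep$, we have
\begin{equation*}
\sum_{i=1}^J \delta_i^2 = \frac1n \sum_{j=1}^n\ \sum_{i :\, t_i \ge \mu_j} \frac{\mu_j^2}{t_i^2} \le \frac{1}{1 - e^{-2\vep}} \le \frac1\vep.
\end{equation*}
As $J \le n$, Cauchy's inequality gives $\sum \delta_i \le \sqrt{n/\vep}$. Thus $P(\bo) \ge \vep^{\sqrt{n/\vep}}$, which contradicts (\ref{atom}) and (\ref{large}). This proves (\ref{claim}).

We have $\det \Lambda = \sigma^n \mu_1 \cdots \mu_n \det \widetilde\Lambda$ and $\lambda_j \le e^\vep \mu_j$. Using (\ref{claim}), (\ref{choice}) and $n^n \le e^n n!$, we find that
\begin{equation}\label{minima}
\lambda_1 \cdots \lambda_n \le \biggl(e^{3\vep/2}\, \frac{1+\vep}{1-\vep} \cdot \frac{\sqrt e}{2\pi}\, n\biggr)^n \det \Lambda \le \rho^n\, n! \det \Lambda.
\end{equation}
Put $\bbeta_j = U\by_j$. As $\|\bbeta_j\|_1 \le \lambda_j$ and $\det \Lambda \le H(\fA)$, the first inequality in (\ref{new2}) follows. Finally $\vep\sqrt{2n/\pi}\, |\by_j| \le \lambda_j$, so Hadamard's inequality and (\ref{minima}) give
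\begin{equation*}
[\fA : \fB] \le \frac{|\by_1| \cdots |\by_n|}{\det \Lambda} \le \biggl(\frac{\rho\sqrt{\pi/2}}{\vep}\biggr)^n \frac{n!}{n^{n/2}} \le \biggl(\frac{\rho\sqrt{\pi/2}}{\vep}\biggr)^n \sqrt{n!}.
\end{equation*}
This proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

Define a linear map $E : \R^q \to \D_r$ by
\begin{equation*}
E\by = \bigl(y_1, \dots, y_q, -(y_1 + \cdots + y_q), 0, \dots, 0\bigr),
\end{equation*}
and let $K = \{\by \in \R^q : \|E\by\|_1 \le 1\}$. By \cite[Lemma 4.1]{AV16}, which rests on a formula of Meyer and Pajor,
\begin{equation*}
\Vol(K) = \frac{(2q)!}{2^q (q!)^3}.
\end{equation*}
The Minkowski-Hlawka theorem \cite[Chapter VI]{Cas} states that a symmetric convex body in dimension $q \ge 2$ has critical determinant at most its volume divided by $2\zeta(q)$. So there is a lattice $\Lambda \subseteq \R^q$ with $\det \Lambda \le \frac12 \Vol(K)$ that has no nonzero point in the interior of $K$. This is also obvious for $q = 1$.

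Let $\bx_1, \dots, \bx_q$ be the images under $E$ of a basis of $\Lambda$. Every nonzero integer combination of these vectors has $l^1$-norm at least $1$. The matrix of $E$ has exactly $q+1$ nonzero maximal minors, each equal to $\pm 1$. Using $\binom{2q}{q} \le 4^q (2q+1)^{-1/2}$, we obtain
\begin{equation}\label{strict}
\|\bx_1 \wedge \cdots \wedge \bx_q\|_1 = (q+1) \det \Lambda \le \frac{q+1}{2\sqrt{2q+1}} \cdot \frac{2^q}{q!} < \frac{2^q q^{1/2}}{q!}.
\end{equation}

Now apply Lemma \ref{lemapprox}, and let $\fA$ be generated by the resulting points $\balpha_1, \dots, \balpha_q$. It is primitive if $q < r$. As the approximation improves, $t^{-q}H(\fA)$ tends to the left side of (\ref{strict}). Also, since the $\bx_j$ are linearly independent,
\begin{equation*}
\Bigl\|t^{-1}\sum_j m_j \balpha_j\Bigr\|_1 \ge \bigl(1 - o(1)\bigr) \Bigl\|\sum_j m_j \bx_j\Bigr\|_1
\end{equation*}
uniformly in the integers $m_1, \dots, m_q$. So every nonzero point of $\fA$ has norm at least $(1 - o(1))t$. Because the last inequality in (\ref{strict}) is strict, (\ref{low}) holds once the approximation is close enough. This proves Theorem \ref{thm3}.

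\begin{thebibliography}{99}

\bibitem{AV16} S.~Akhtari and J.~D.~Vaaler, Heights, regulators and Schinzel's determinant inequality, {\it Acta Arith.} 172 (2016), 285--298.

\bibitem{AV} S.~Akhtari and J.~D.~Vaaler, A bound for the exterior product of $S$-units, arXiv:2009.10857.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, Binary code rate bounds via classical-quantum channels, preprint, 2026.

\bibitem{AD} F.~Amoroso and S.~David, Covolumes, unit\'es, r\'egulateur: conjectures de D.~Bertrand et F.~Rodriguez-Villegas, {\it Ann. Math. Qu\'ebec} 45 (2021), 1--18.

\bibitem{Ball} K.~Ball, Volume ratios and a reverse isoperimetric inequality, {\it J. London Math. Soc.} (2) 44 (1991), 351--359.

\bibitem{Ban} W.~Banaszczyk, New bounds in some transference theorems in the geometry of numbers, {\it Math. Ann.} 296 (1993), 625--635.

\bibitem{Cas} J.~W.~S.~Cassels, {\it An Introduction to the Geometry of Numbers}, Springer, 1971.

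\bibitem{CFS} T.~Chinburg, E.~Friedman and J.~Sundstrom, A case of the Rodriguez Villegas conjecture, with an appendix by F.~Rodriguez Villegas, arXiv:1903.01384.

\bibitem{CE} H.~Cohn and N.~Elkies, New upper bounds on sphere packings I, {\it Ann. of Math.} (2) 157 (2003), 689--714.

\bibitem{FFV} G.~Fejes T\'oth, F.~Fodor and V.~V\'{\i}gh, The packing density of the $n$-dimensional cross-polytope, arXiv:1503.04571.

\bibitem{Lev} V.~I.~Levenshtein, On bounds for packings in $n$-dimensional Euclidean space, {\it Soviet Math. Dokl.} 20 (1979), 417--421.

\bibitem{Lew} D.~R.~Lewis, Finite dimensional subspaces of $L_p$, {\it Studia Math.} 63 (1978), 207--212.

\bibitem{Lou} S.~Louboutin, Explicit bounds for residues of Dedekind zeta functions, values of $L$-functions at $s=1$, and relative class numbers, {\it J. Number Theory} 85 (2000), 263--282.

\bibitem{NS} M.~Navon and A.~Samorodnitsky, Linear programming bounds for codes via a covering argument, {\it Discrete Comput. Geom.} 41 (2009), 199--207.

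\bibitem{Roq} P.~Roquette, On class field towers, in {\it Algebraic Number Theory} (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 231--249.

\bibitem{Sch73} A.~Schinzel, On the product of the conjugates outside the unit circle of an algebraic number, {\it Acta Arith.} 24 (1973), 385--399.

\bibitem{Sch78} A.~Schinzel, An inequality for determinants with real entries, {\it Colloq. Math.} 38 (1978), 319--321.

\bibitem{SVC} N.~J.~A.~Sloane, V.~A.~Vaishampayan and S.~I.~R.~Costa, A note on projecting the cubic lattice, {\it Discrete Comput. Geom.} 46 (2011), 472--478.

\bibitem{V14} J.~D.~Vaaler, Heights on groups and small multiplicative dependencies, {\it Trans. Amer. Math. Soc.} 366 (2014), 3295--3323.

\end{thebibliography}

\end{document}
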